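\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\NT}{\mathcal{NT}}
\newcommand{\NO}{\mathcal{NO}}
\newcommand{\Bk}{\mathbf{k}}
\newcommand{\one}{\underline{1}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\wt}{\widetilde}
\newcommand{\id}{\operatorname{id}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\supp}{\operatorname{supp}}
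\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\sca}[1]{\langle #1\rangle}

\begin{document}

\title[Nica-Pimsner algebras and the geometric series]{Nica-Pimsner algebras over $\bZ_+^n$ and the geometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\it Mathematics Subject Classification.} 46L05, 46L55, 46L30.}
\thanks{{\it Key words and phrases:} Nica-Pimsner algebras, exactness, nuclearity, KMS states, Poisson transform.}

\begin{abstract}
We give short proofs of Kakariadis' theorems on exactness, nuclearity and KMS states for the Nica-Pimsner algebras of an action of $\bZ_+^n$ on a C*-algebra $A$.
Each part rests on a geometric series.
The series for $f \mapsto V f V^*$ factors the Toeplitz-Nica-Pimsner algebra approximately through matrices over $A$.
The series for $f \mapsto V^* f V$ solves the KMS condition.
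No induction over cores and no gauge invariant uniqueness theorem is needed.
\end{abstract}

\maketitle

\section*{Introduction}

An action $\al$ of $\bZ_+^n$ on a C*-algebra $A$ by $*$-endomorphisms gives rise to a Toeplitz-Nica-Pimsner algebra $\NT(A,\al)$ and to a Cuntz-Nica-Pimsner algebra $\NO(A,\al)$.
Davidson, Fuller and Kakariadis \cite{DFK} realized the latter as a full corner of the crossed product of a dilation $\wt B$ of the system.
Kakariadis \cite{Kak17} then determined when the two algebras are exact or nuclear, and he classified their KMS states.
Our purpose is to reprove these theorems by a more direct method.

The proofs of exactness and nuclearity in \cite{Kak17} follow Katsura \cite{Kat04}: one passes to the fixed point algebra of the gauge action and assembles it from cores, one extension at a time.
The corner theorem of \cite{DFK} is added for the nuclearity of $\NO(A,\al)$.
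Later work covers much wider classes of product systems.
Fletcher \cite{Fle} iterates Katsura's theorems, while Kakariadis \cite{Kak20}, Katsoulis, Laca and Sehnem \cite{KLS}, and Kakariadis and Paraskevas \cite{KP} refine the analysis of the cores.
In particular \cite[Theorem 4.4]{Kak20} shows, by a double induction, that an equivariant quotient containing $A$ is nuclear exactly when the embedding of $A$ is nuclear.

We replace this analysis by a formula.
Compress the Fock representation to a finite box, and map the resulting matrix back with Popescu's Poisson kernel \cite{Pop99} (see Skalski \cite{Ska} for its product system version).
The closest argument known to us is the finite section method of Skalski and Zacharias \cite{SZ} for one correspondence.
They use uniform weights, which recover a Toeplitz operator modulo the compacts, so that a lifting is required afterwards.
The Poisson weights recover the operator itself.

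The classification of KMS states in \cite{Kak17} follows Laca and Raeburn \cite{LR10}.
It proves gauge invariance first, then exhausts the state by a sequence of projections, and ends with a combinatorial lemma.
Afsar, Larsen and Neshveyev \cite{ALN} obtain a general classification from a Wold decomposition.
Inverting a subinvariance relation on the traces of the coefficient algebra is a familiar device in this area \cite{LN04, HLRS, ALN}.
We carry out the inversion on the whole of $\NT(A,\al)$, and this makes all three steps unnecessary.

\subsection*{Main results}

In the first part $A$ and $\al$ are arbitrary.
The key fact is that a $*$-homomorphism of $\NT(A,\al)$ is nuclear as soon as its restriction to $A$ is nuclear (Theorem \ref{T:key}).
It follows that $\NT(A,\al)$ is exact (resp.\ nuclear) precisely when $A$ is (Theorem \ref{T:NT}), and that $\NO(A,\al)$ is exact precisely when $A$ is (Theorem \ref{T:exNO}).
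Moreover $\NO(A,\al)$ is nuclear precisely when $\wt B$ is (Theorem \ref{T:nucNO}).
These results contain \cite[Theorems 2.1, 2.2, 2.3, 2.6 and 2.8]{Kak17} with all of their equivalent conditions.
On the way we obtain the criterion of \cite{Kak20} for our systems without assuming a gauge action (Theorem \ref{T:quot}).

In the second part the system is unital.
We parametrize the KMS states of $\NT(A,\al)$ by the tracial states of $A$ (Theorem \ref{T:KMS}), and those of $\NO(A,\al)$ by the tracial states that annihilate an ideal $I_{\one}$ (Theorem \ref{T:KMSNO}).
These are \cite[Theorems 3.4 and 3.13]{Kak17}.
Ground states, KMS$_\infty$ states and tracial states are treated as well.
We do not revisit the applications in \cite{Kak17} to dynamics with a zero frequency, or its appendix.

No result of \cite{DFK} or \cite{Kak17} is assumed.
We use only the general theory recalled in Subsections \ref{Ss:nuc} and \ref{Ss:KMS}.
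Its one deep item is Kirchberg's theorem on quotients of exact C*-algebras, on which \cite{Kak17} also relies.

\section{Preliminaries}

\subsection{Notation}

The generators of $\bZ_+^n$ are denoted by $\Bk$ for $k = 1, \dots, n$, and $\one = (1,\dots,1)$.
The order and the lattice operations are coordinatewise, $|x| = \sum_k x_k$, and $\supp x = \{k \mid x_k \neq 0\}$.
For $F \subseteq \{1,\dots,n\}$ we write $x \perp F$ when $F \cap \supp x = \emptyset$.
Multi-indices lie in $\bZ_+^n$ unless stated otherwise, and $T^w = T_1^{w_1} \cdots T_n^{w_n}$.
If $T_1, \dots, T_n$ are commuting operators on a Banach space with $\|T_k\| < 1$, then
\begin{equation}\label{eq:geo}
\prod_{k} (1 - T_k) = \sum_{x \leq \one} (-1)^{|x|} T^x
\quad\text{has the inverse}\quad
\sum_{w \in \bZ_+^n} T^w ,
\end{equation}
and the series converges absolutely.

\subsection{The Toeplitz-Nica-Pimsner algebra}

Fix $\al \colon \bZ_+^n \to \End(A)$.
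A \emph{Nica covariant pair} consists of a representation $\pi$ of $A$ and a semigroup $(V_x)_{x \in \bZ_+^n}$ of isometries on the same space, such that $V_{\Bk}^* V_{\mathbf{l}} = V_{\mathbf{l}} V_{\Bk}^*$ for $k \neq l$ and $\pi(a) V_x = V_x \pi\al_x(a)$.
The algebra $\NT = \NT(A,\al)$ is generated by the elements $V_x\pi(a)$ of a universal pair, and we drop $\pi$ from the notation.
The \emph{monomials} $V_x a V_y^*$ span a dense $*$-subalgebra, and the $V_x$ are multipliers of $\NT$.
The gauge action of $\bT^n$ is given by $\ga_z(V_x a V_y^*) = z^{x-y} V_x a V_y^*$.
The projections $V_{\Bk}V_{\Bk}^*$ commute with $A$ and with each other.
Set
\[
P_F = \prod_{k \in F} (1 - V_{\Bk} V_{\Bk}^*)
\quad\text{and}\quad
P = P_{\{1,\dots,n\}} = \sum_{x \leq \one} (-1)^{|x|} V_x V_x^* .
\]

Let $A \subseteq \B(H)$.
The \emph{Fock representation} on $H \otimes \ell^2(\bZ_+^n)$ sends $a$ to the diagonal operator $(\al_w(a))_w$ and $V_x$ to the shift by $x$.
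We write $f_{u,v}$ for the matrix entries of the image of $f \in \NT$.
Then
\begin{equation}\label{eq:entries}
(V_x a V_y^*)_{u,v} =
\begin{cases}
\al_w(a) & \text{if } (u,v) = (x+w, y+w) \text{ for some } w \in \bZ_+^n,\\
0 & \text{otherwise},
\end{cases}
\end{equation}
so all entries lie in $A$.
In particular $A$ embeds in $\NT$, and $E(f) = f_{0,0}$ is a conditional expectation onto $A$.
In this representation $P_F$ is the projection onto the coordinates $w \perp F$.

\subsection{The Cuntz-Nica-Pimsner algebra}\label{Ss:NO}

Following \cite{DFK}, let $K_F = \bigcap_{k \in F} \ker \al_{\Bk}$, with $K_\emptyset = A$, and define the ideals
\[
I_F = \{ a \in A \mid \al_y(a) K_F = 0 \text{ for all } y \perp F \}
\quad\text{and}\quad
I_x = I_{\supp x}.
\]
By definition $I_\emptyset = 0$, $I_F \subseteq I_G$ for $F \subseteq G$, and $\al_y(I_F) \subseteq I_F$ for $y \perp F$.
The algebra $\NO = \NO(A,\al)$ is the quotient of $\NT$ by the ideal $J$ generated by all $aP_F$ with $a \in I_F$.
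It inherits the gauge action.
We write $U_x$ for the multiplier of $\NO$ induced by $V_x$, and we keep the symbols $a$ and $P_F$ for their images.

\begin{lemma}\label{L:J}
The ideal $J$ is the closed linear span of the elements $V_u a P_F V_v^*$ with $a \in I_F$.
The entries of such an element are $\al_w(a) \in I_F$ at the positions $(u+w,v+w)$ with $w \perp F$, and zero elsewhere.
\end{lemma}

\begin{proof}
The span lies in $J$, contains the generators of $J$, and is selfadjoint.
It is invariant under left multiplication by $A$ and by $V_{\Bk}$.
The same holds for $V_{\Bk}^*$.
This is clear when $u_k > 0$.
When $u_k = 0$, the element $V_{\Bk}^* V_u a P_F$ is zero if $k \in F$, and equals $V_u \al_{\Bk}(a) P_F V_{\Bk}^*$ if $k \notin F$.
So the closed span is an ideal.
The entries are read off from \eqref{eq:entries}.
\end{proof}

Next we recall the dilation of \cite{DFK}.
It is called $\be$ in \cite{Kak17}, but we reserve that letter for the inverse temperature.
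Let $B$ be the $c_0$-direct sum of the algebras $B_x = A/I_x$, and let $[a]_x$ be the class of $a$ in $B_x$.
Define $*$-endomorphisms of $B$ by
\[
\eta_{\Bk}([a]_x) =
\begin{cases}
[\al_{\Bk}(a)]_x + [a]_{x+\Bk} & \text{if } x_k = 0,\\
[a]_{x+\Bk} & \text{if } x_k > 0.
\end{cases}
\]
A product of these maps of multidegree $w$, taken in any order, sends $[a]_x$ to the sum of the $[\al_z(a)]_{x+w-z}$ over all $z \leq w$ with $z \perp \supp x$.
Hence they define an action $\eta$ of $\bZ_+^n$, and
\begin{equation}\label{eq:eta}
\eta_w([a]_0) = \sum_{x \leq w} [\al_{w-x}(a)]_x .
\end{equation}

\begin{lemma}
Every $\eta_{\Bk}$ is injective.
\end{lemma}

\begin{proof}
It is enough to check this on each $B_x$, and it is clear when $x_k > 0$.
So let $k \notin F = \supp x$ and $G = F \cup \{k\}$, and suppose that $\al_{\Bk}(a) \in I_F$ and $a \in I_G$.
We must show that $d = \al_y(a) b$ vanishes for all $y \perp F$ and $b \in K_F$.
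If $y_k > 0$, this holds because $\al_{\Bk}(a) \in I_F$.
If $y_k = 0$, then $dK_G = 0$ because $a \in I_G$.
Also $d \in K_F$, and $\al_{\Bk}(d) = \al_y(\al_{\Bk}(a)) \al_{\Bk}(b) = 0$ since $\al_{\Bk}(b) \in K_F$.
Thus $d \in K_G$, and so $dd^* = 0$.
\end{proof}

Taking the direct limit, $\eta$ extends to an action $\wt\eta \colon \bZ^n \to \Aut(\wt B)$, where $\wt B \supseteq B$ is the closure of the increasing union of the algebras $\wt\eta_{-m}(B)$.

\subsection{Exactness and Nuclearity}\label{Ss:nuc}

Our reference is \cite{BO}.
A contractive completely positive (c.c.p.) map is \emph{nuclear} if it is a point-norm limit of maps that factor through matrix algebras by c.c.p.\ maps.
Nuclear maps are stable under point-norm limits, matrix amplifications, and composition with c.c.p.\ maps.
A C*-algebra is \emph{nuclear} if its identity map is nuclear.
It is \emph{exact} if one, equivalently every, faithful representation is nuclear.
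Exactness passes to subalgebras.
Nuclearity passes to ranges of conditional expectations and to closures of increasing unions.
A crossed product by $\bZ^n$ is nuclear if and only if the coefficient algebra is nuclear \cite[Theorem 4.2.6]{BO}.
We need two further facts, in which $\otimes$ is the minimal tensor product and $Y$ is an arbitrary C*-algebra.
\begin{enumerate}[(a)]
\item If $\phi \colon X \to C$ is nuclear, then $\phi \otimes \id$ extends to a contraction $X \otimes Y \to C \otimes_{\max} Y$.
The algebra $C$ is nuclear if $C \otimes Y = C \otimes_{\max} Y$ for all $Y$ \cite[Section 3.8]{BO}.
\item (Kirchberg) If $X$ is exact and $I$ is an ideal of $X$, then $X/I$ is exact and $(X \otimes Y)/(I \otimes Y) = (X/I) \otimes Y$.
Both statements come from the local reflexivity of exact C*-algebras \cite[Sections 9.1 and 9.4]{BO}.
\end{enumerate}
The following consequence is known; compare \cite[Proposition 3.1]{Kak20}.

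\begin{lemma}\label{L:quot}
If $X$ is exact and $\phi \colon X \to C$ is a nuclear surjective $*$-homomorphism, then $C$ is nuclear.
\end{lemma}

\begin{proof}
The $*$-homomorphism $X \otimes Y \to C \otimes_{\max} Y$ given by (a) vanishes on $\ker\phi \otimes Y$.
By (b) it descends to $C \otimes Y$.
So the two tensor norms agree.
\end{proof}

\subsection{Kubo-Martin-Schwinger states}\label{Ss:KMS}

Suppose that $A$ and $\al$ are unital.
We then take $1 \in A$ as the unit of $\NT$, so that $V_x \in \NT$.
For $\la \in \bR^n$ consider the dynamics
\[
\si_t(V_x a V_y^*) = e^{i \sca{x-y,\la} t} \, V_x a V_y^* .
\]
A state $\psi$ is a \emph{$(\si,\be)$-KMS state} if $\psi(fg) = \psi(g \si_{i\be}(f))$ for all monomials $f$ and $g$; see \cite[Section 5.3.1]{BR}.
With $r_k = e^{-\be\la_k}$, this is equivalent to
\begin{equation}\label{eq:KMS}
\psi(af) = \psi(fa)
\quad\text{and}\quad
\psi(V_{\Bk} f) = r_k \psi(f V_{\Bk})
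\quad\text{for all } a \in A,\ f \in \NT \text{ and all } k.
\end{equation}
Indeed, taking adjoints gives the condition for $V_{\Bk}^*$, and a monomial can then be moved one factor at a time.

As in \cite{LR10}, a state $\psi$ is a \emph{ground state} if $z \mapsto \psi(f \si_z(g))$ is bounded on the upper half-plane for all monomials $f$ and $g$.
It is a \emph{KMS$_\infty$ state} if it is a w*-limit of $(\si,\be)$-KMS states as $\be \to \infty$.
The same definitions apply to $\NO$.

\section{Exactness and Nuclearity}

\subsection{The Toeplitz-Nica-Pimsner algebra}

We start with the approximation on which this section depends.

\begin{theorem}\label{T:key}
A $*$-homomorphism $\phi$ from $\NT(A,\al)$ to a C*-algebra is nuclear if and only if $\phi|_A$ is nuclear.
\end{theorem}

\begin{proof}
Suppose that $\phi|_A$ is nuclear; the other direction is trivial.
For $0 < t < 1$ define multipliers of $\NT$ by
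\[
\Delta = \prod_k (1 - t V_{\Bk} V_{\Bk}^*)^{1/2}
\quad\text{and}\quad
R_w = t^{|w|/2} V_w \Delta .
\]
The maps $T_k(f) = t V_{\Bk} f V_{\Bk}^*$ satisfy $\Delta^2 = \prod_k (1 - T_k)(1)$ and $R_w R_w^* = T^w(\Delta^2)$.
Therefore \eqref{eq:geo} gives the first of the relations
\[
\sum_w R_w R_w^* = 1, \qquad
R_{x+w} = t^{|x|/2} V_x R_w, \qquad
R_w \al_w(a) = a R_w,
\]
with convergence in norm.
The other two are immediate, as $\Delta$ commutes with $A$.
For $m \in \bZ_+^n$ define a c.c.p.\ map of $\NT$ into itself by
\[
\Lambda_{t,m}(f) = \sum_{u,v \leq m} R_u f_{u,v} R_v^* .
\]

The map $\phi\Lambda_{t,m}$ is nuclear.
Indeed, as $e$ runs through an approximate unit of $A$, it is the point-norm limit of the maps
\[
f \longmapsto [f_{u,v}]_{u,v \leq m} \longmapsto [\phi(f_{u,v})]_{u,v \leq m} \longmapsto \sum_{u,v \leq m} \phi(R_u e) \phi(f_{u,v}) \phi(R_v e)^* .
\]
Here the first arrow is a compression, the second is an amplification of $\phi|_A$, and the third is conjugation by a contractive row.

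On the other hand, \eqref{eq:entries} gives for $m \geq x \vee y$ that
\[
\Lambda_{t,m}(V_x a V_y^*)
= \sum_{w \leq m - x \vee y} R_{x+w} \al_w(a) R_{y+w}^*
= t^{(|x|+|y|)/2} \, V_x a \Big( \sum_{w \leq m - x \vee y} R_w R_w^* \Big) V_y^* .
\]
Let $m \to \infty$ in every coordinate, and then let $t \to 1$.
The right-hand side converges in norm to $V_x a V_y^*$.
Since the maps are contractive, $\phi$ is a point-norm limit of nuclear maps.
\end{proof}

\begin{theorem}\label{T:NT}
Let $\al \colon \bZ_+^n \to \End(A)$ be a C*-dynamical system.
The following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $A$ is exact (resp.\ nuclear);
\item $\NT(A,\al)^\ga$ is exact (resp.\ nuclear);
\item $\NT(A,\al)$ is exact (resp.\ nuclear).
\end{enumerate}
\end{theorem}

\begin{proof}
Both inclusions $A \subseteq \NT^\ga \subseteq \NT$ admit conditional expectations, so (iii) implies (ii) and (ii) implies (i).
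To obtain (iii) from (i), apply Theorem \ref{T:key} to a faithful representation of $\NT$ (resp.\ to the identity map of $\NT$).
\end{proof}

\begin{theorem}\label{T:quot}
Let $\phi \colon \NT(A,\al) \to C$ be a surjective $*$-homomorphism that is injective on $A$.
Then $C$ is exact if and only if $A$ is exact, and $C$ is nuclear if and only if $\phi|_A \colon A \to C$ is nuclear.
If the gauge action descends to $C$, then $C$ is exact (resp.\ nuclear) if and only if $C^\ga$ is.
\end{theorem}

\begin{proof}
The claim on exactness follows from Theorem \ref{T:NT}, since exactness passes to subalgebras and quotients.
If $C$ is nuclear then so is $\phi|_A$.
Conversely, let $\phi|_A$ be nuclear.
As it is injective, $A$ is exact, and hence so is $\NT$.
By Theorem \ref{T:key} the map $\phi$ is nuclear, so $C$ is nuclear by Lemma \ref{L:quot}.
The last claim follows because $C^\ga$ contains $\phi(A)$ and is the range of a conditional expectation on $C$.
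\end{proof}

\subsection{The Cuntz-Nica-Pimsner algebra}

It remains to see that $A$ embeds in $\NO$, and to bring in $\wt B$.
The next proposition does both, and it takes the place of the corner theorem of \cite{DFK}.
For $u \in \bZ^n$ put $j_u(a) = \wt\eta_{-u}([a]_0)$, and let
\[
D = \overline{\spn}\{ j_u(a) \mid a \in A,\ u \geq 0 \} \subseteq \wt B .
\]

\begin{proposition}\label{P:D}
The space $D$ is an ideal of $\wt B$, and the translates $\wt\eta_m(D)$ increase with $m$ and have dense union.
There are a c.c.p.\ map $\Theta \colon \NO \to D$ and a $*$-homomorphism $\rho \colon D \to \NO$ such that
\[
\Theta(U_u a U_v^*) = \de_{u,v} \, j_u(a)
\quad\text{and}\quad
\rho(j_u(a)) = U_u a U_u^* .
\]
In particular $\Theta\rho = \id_D$, and $A$ embeds in $\NO$.
\end{proposition}

\begin{proof}
Let $B_{\leq m} = \bigoplus_{x \leq m} B_x$.
The sum in \eqref{eq:eta} consists of $[a]_w$ and terms of lower index, so the elements $\eta_w([a]_0)$ with $w \leq m$ span $B_{\leq m}$.
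Hence
\[
D_m := \spn\{ j_u(a) \mid a \in A,\ 0 \leq u \leq m\} = \wt\eta_{-m}(B_{\leq m})
\]
is an ideal of $\wt\eta_{-m}(B)$, and therefore $D$ is an ideal of $\wt B$.
It also follows that the $j_u(A)$ with $u \in \bZ^n$ span a dense subspace of $\wt B$.
Those with $u \geq -m$ span a dense subspace of $\wt\eta_m(D)$, which proves the first sentence.

\smallskip\noindent\emph{The map $\Theta$.}
Define c.c.p.\ maps $\Theta_m \colon \NT \to D$ by
\[
\Theta_m(f) = \wt\eta_{-m} \Big( \sum_{x \leq m} [f_{m-x,m-x}]_x \Big).
\]
By \eqref{eq:entries} and \eqref{eq:eta} we have $\Theta_m(V_u a V_v^*) = \de_{u,v} \, j_u(a)$ for all $m \geq u$.
So the $\Theta_m$ converge pointwise to a c.c.p.\ map $\Theta$.
Let $f = V_u a P_F V_v^*$ with $a \in I_F$, and let $m \geq u + \one$.
By Lemma \ref{L:J} the entry $f_{m-x,m-x}$ lies in $I_F$, and it can be non-zero only if $x_k = m_k - u_k > 0$ for all $k \in F$.
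In that case $I_F \subseteq I_x$.
Thus $\Theta_m(f) = 0$, and $\Theta$ vanishes on $J$.

\smallskip\noindent\emph{The map $\rho$.}
For $x \leq m$ let $Q_{m,x} = U_{m-x} P_{\supp x} U_{m-x}^*$.
For a single isometry $U$ these projections are $U^m U^{*m}$ and the differences $U^l U^{*l} - U^{l+1}U^{*(l+1)}$ with $0 \leq l < m$.
In general they are the products of such projections, with one factor from each coordinate.
So for fixed $m$ they are mutually orthogonal with sum $1$.
Since $I_x P_{\supp x} = 0$ in $\NO$, we obtain a $*$-homomorphism
\[
\rho_m \colon B_{\leq m} \to \NO, \qquad \rho_m([a]_x) = U_{m-x} \, a P_{\supp x} \, U_{m-x}^* .
\]
For $0 \leq u \leq m$, equation \eqref{eq:eta} and covariance give
\[
\rho_m \wt\eta_m (j_u(a))
= \sum_{x \leq m-u} \rho_m([\al_{m-u-x}(a)]_x)
= U_u a \Big( \sum_{x \leq m-u} Q_{m-u,x} \Big) U_u^*
= U_u a U_u^* .
\]
Hence the $*$-homomorphisms $\rho_m \wt\eta_m \colon D_m \to \NO$ extend one another, and they define $\rho$.
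Finally $A$ embeds in $\NO$ because $\Theta(a) = [a]_0$ and $I_0 = 0$.
\end{proof}

Theorem \ref{T:quot} now applies to $C = \NO$ and gives the following.

\begin{theorem}\label{T:exNO}
Let $\al \colon \bZ_+^n \to \End(A)$ be a C*-dynamical system.
Then $A$ is exact if and only if $\NO(A,\al)^\ga$ is exact, if and only if $\NO(A,\al)$ is exact. \qed
\end{theorem}

\begin{theorem}\label{T:nucNO}
Let $\al \colon \bZ_+^n \to \End(A)$ be a C*-dynamical system.
The following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $\NO(A,\al)$ is nuclear;
\item $\NO(A,\al)^\ga$ is nuclear;
\item the embedding $A \hookrightarrow \NO(A,\al)$ is nuclear;
\item $\wt B \rtimes_{\wt\eta} \bZ^n$ is nuclear;
\item $\wt B$ is nuclear;
\item the embedding $B \hookrightarrow \wt B$ is nuclear;
\item the embedding $B_x \hookrightarrow \wt B$ is nuclear for every $x \in \bZ_+^n$;
\item the embedding $B_0 \hookrightarrow \wt B$ is nuclear.
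\end{enumerate}
\end{theorem}

\begin{proof}
Items (i), (ii) and (iii) are equivalent by Theorem \ref{T:quot}, and items (iv) and (v) by Subsection \ref{Ss:nuc}.
The implications (v) $\Rightarrow$ (vi) $\Rightarrow$ (vii) $\Rightarrow$ (viii) follow by restriction.

Assume (viii), so that $j_0 \colon A \to \wt B$ is nuclear.
Compressing by an approximate unit of the ideal $D$ shows that $j_0$ is nuclear as a map into $D$.
Then $\rho j_0$ is nuclear, which is (iii).

Assume (i).
Then $\id_D = \Theta\rho$ factors through a nuclear C*-algebra.
So $D$ and its translates are nuclear, and (v) follows.
\end{proof}

\begin{remark}
If $A$ embeds nuclearly in some subalgebra of $\NO$, then (iii) holds; this gives \cite[Theorem 2.8]{Kak17}.
If $\al$ is injective, then $B = A$ and $\wt B$ is the minimal automorphic extension of $A$; this gives \cite[Proposition 2.4]{Kak17}.
\end{remark}

\section{KMS states on Nica-Pimsner algebras}

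From now on $A$ and $\al$ are unital, and $r_k = e^{-\be\la_k}$.

\subsection{The Toeplitz-Nica-Pimsner algebra}

A $(\si,\be)$-KMS state satisfies $r_k = \psi(V_{\Bk}V_{\Bk}^*) \leq 1$, so there are none if some $\be\la_k$ is negative.
Since $P V_x = 0$ for $x \neq 0$, a check on monomials shows that
\begin{equation}\label{eq:PfP}
P f P = E(f) P \quad\text{for all } f \in \NT .
\end{equation}

\begin{theorem}\label{T:KMS}
Suppose that $\be\la_k > 0$ for all $k$, and let $c = \prod_k (1 - r_k)$.
The formula
\[
\psi_\tau(f) = c \sum_{w \in \bZ_+^n} r^w \tau(f_{w,w})
\]
defines an affine homeomorphism $\tau \mapsto \psi_\tau$ from the tracial states of $A$ onto the $(\si,\be)$-KMS states of $\NT(A,\al)$.
Its inverse is given by $\tau(a) = c^{-1} \psi(aP)$.
On monomials,
\[
\psi_\tau(V_x a V_y^*) = \de_{x,y} \, e^{-\be\sca{x,\la}} \prod_{k} (1 - e^{-\be\la_k}) \sum_{w \in \bZ_+^n} e^{-\be\sca{w,\la}} \tau\al_w(a).
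\]
\end{theorem}

\begin{proof}
Let $\tau$ be a tracial state.
Since $c \sum_w r^w = 1$, the functional $\psi_\tau$ is a state, and \eqref{eq:entries} gives its values on monomials.
In the Fock representation we have
\begin{align*}
(af)_{w,w} &= \al_w(a) f_{w,w}, & (V_{\Bk} f)_{w+\Bk,w+\Bk} &= f_{w,w+\Bk} = (f V_{\Bk})_{w,w},\\
(fa)_{w,w} &= f_{w,w} \al_w(a), & (V_{\Bk} f)_{w,w} &= 0 \quad\text{if } w_k = 0 .
\end{align*}
So $\psi_\tau$ satisfies \eqref{eq:KMS}.
Also $(aP)_{w,w} = \de_{w,0} \, a$, and thus $\psi_\tau(aP) = c \, \tau(a)$.

Conversely, let $\psi$ be a $(\si,\be)$-KMS state, and let $T_k(f) = r_k V_{\Bk}^* f V_{\Bk}$.
By \eqref{eq:KMS} we have $\psi(V_x V_x^* f) = \psi(T^x f)$.
Summing over $x \leq \one$ with alternating signs gives
\[
\psi\Big( \prod_k (1 - T_k) f \Big) = \psi(Pf) = \psi(PfP) = \psi(E(f) P),
\]
where we used $\si_{i\be}(P) = P$ and \eqref{eq:PfP}.
For $f = 1$ this reads $\psi(P) = c$.
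As $P$ commutes with $A$, it follows from \eqref{eq:KMS} that $\tau(a) = c^{-1} \psi(aP)$ is a tracial state of $A$.
We have shown that $\psi \circ \prod_k (1 - T_k) = c \, \tau \circ E$.
Now \eqref{eq:geo} yields
\[
\psi(f) = c \sum_w \tau E(T^w f) = c \sum_w r^w \tau(f_{w,w}) = \psi_\tau(f).
\]
The two maps are therefore mutually inverse.
Both are affine and w*-continuous, since the series converges uniformly in $\tau$.
\end{proof}

\begin{proposition}\label{P:ground}
Suppose that $\la_k > 0$ for all $k$.
Then $\tau \mapsto \tau \circ E$ is an affine homeomorphism from the states (resp.\ tracial states) of $A$ onto the ground states (resp.\ KMS$_\infty$ states) of $\NT(A,\al)$.
\end{proposition}

\begin{proof}
If $\psi$ is a ground state, then $\psi(V_{\Bk} \si_z(V_{\Bk}^*)) = e^{-i\la_k z} \psi(V_{\Bk}V_{\Bk}^*)$ is bounded on the upper half-plane.
Hence $\psi(V_{\Bk}V_{\Bk}^*) = 0$ for all $k$, and so $\psi(P) = 1$.
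By \eqref{eq:PfP} we get $\psi(f) = \psi(PfP) = \psi(E(f))$.
Conversely, let $\tau$ be a state of $A$ and let $g = V_x a V_y^*$.
If $y \neq 0$, then $E(f\si_z(g)) = 0$.
If $y = 0$, then $\tau E(f \si_z(g))$ is a constant multiple of $e^{i\sca{x,\la}z}$, which is bounded on the upper half-plane.

For a tracial state $\tau$, the term $w = 0$ of $\psi_\tau$ is $c \, \tau \circ E$.
Therefore
\begin{equation}\label{eq:limit}
\| \psi_\tau - \tau \circ E \| \leq 2(1 - c),
\end{equation}
and $c \to 1$ as $\be \to \infty$.
So the KMS$_\infty$ states are the w*-limits of the states $\tau \circ E$ with $\tau$ tracial, and these already form a w*-closed set.
In both cases the inverse map is restriction to $A$.
\end{proof}

\subsection{The Cuntz-Nica-Pimsner algebra}

We identify the states of $\NO$ with the states of $\NT$ that vanish on $J$.
This identification respects the KMS condition and the ground state condition.

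\begin{theorem}\label{T:KMSNO}
If $\be\la_k > 0$ for all $k$, then $\tau \mapsto \psi_\tau$ is an affine homeomorphism from the tracial states of $A$ that vanish on $I_{\one}$ onto the $(\si,\be)$-KMS states of $\NO(A,\al)$.

If $\la_k > 0$ for all $k$, then $\tau \mapsto \tau \circ E$ is an affine homeomorphism from the states (resp.\ tracial states) of $A$ that vanish on $I_{\one}$ onto the ground states (resp.\ KMS$_\infty$ states) of $\NO(A,\al)$.
\end{theorem}

\begin{proof}
By Lemma \ref{L:J}, every entry of an element of $J$ lies in $I_{\one}$.
So if $\tau$ vanishes on $I_{\one}$, then $\psi_\tau$ and $\tau \circ E$ vanish on $J$.
The converse holds because $aP \in J$ for $a \in I_{\one}$, while $\psi_\tau(aP) = c \, \tau(a)$ and $\tau E(aP) = \tau(a)$.
Theorem \ref{T:KMS} and Proposition \ref{P:ground} now give the KMS states and the ground states.
The KMS$_\infty$ states follow from \eqref{eq:limit} as before.
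\end{proof}

If $\al$ is injective, then $I_{\{k\}} = A$ and every $U_{\Bk}$ is unitary.
A KMS state of $\NO$ then forces $r_k = 1$ for all $k$, so it is tracial.
We close with this case.

\begin{proposition}\label{P:trace}
Every tracial state of $\NT(A,\al)$ factors through $\NO(A,\al)$ and restricts to an $\al$-invariant state of $A$.
Every $\al$-invariant tracial state $\tau$ of $A$ extends to a tracial state $\psi$ with $\psi(V_x a V_y^*) = \de_{x,y} \, \tau(a)$.
\end{proposition}

\begin{proof}
A tracial state $\psi$ vanishes on the projections $1 - V_{\Bk}V_{\Bk}^*$.
Hence it vanishes on the ideal that they generate, and this ideal contains $J$.
Moreover $\psi(\al_{\Bk}(a)) = \psi(V_{\Bk}^* a V_{\Bk}) = \psi(a V_{\Bk}V_{\Bk}^*) = \psi(a)$.
If $\tau$ is invariant, then Theorem \ref{T:KMS} gives $\psi_\tau(V_x a V_y^*) = \de_{x,y} \, r^x \tau(a)$.
As all $r_k \to 1$ these states converge to $\psi$, and \eqref{eq:KMS} becomes the trace property.
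\end{proof}

\begin{remark}
Three hypotheses above are not displayed in the corresponding supplementary statements of \cite{Kak17}, and each of them is needed.
Proposition \ref{P:ground} fails if some $\la_k < 0$, since $\tau E(V_{\Bk}^* \si_z(V_{\Bk})) = e^{i\la_k z}$ is then unbounded.
The condition $\tau(I_{\one}) = 0$ is required in \cite[Corollary 3.14]{Kak17}, by Theorem \ref{T:KMSNO}.
The trace in \cite[Proposition 3.7]{Kak17} has to be invariant, as Proposition \ref{P:trace} shows for automorphic systems.
\end{remark}

\end{document}
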